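\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
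\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\link}{\xrightarrow{\alpha}}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The range of existence of critical stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Okounkov, Zhou and Zhou proved that stable envelopes exist in critical cohomology and critical $K$-theory for symmetric quiver varieties with self-dual torus actions. We replace their hypothesis by a necessary and sufficient one, for arbitrary quivers, framings, tori and generic stability conditions. Envelopes exist for all potentials, dimension vectors, chambers and auxiliary symmetric framings exactly when the arrows are self-dual and the shift is antidominant relative to the stability condition. For self-dual arrows and a single potential, the exact condition in cohomology involves only the dimension vectors that carry critical cohomology. We also classify framing tori in a fixed chamber. The proofs rest on an existence criterion valid for any smooth variety with potential that is projective over an affine variety.
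\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{1ex}

\section{Introduction}

\subsection{Overview}

Stable envelopes were defined by Maulik and Okounkov \cite{MO}. Cao, Okounkov, Zhou and Zhou \cite{COZZ} extended them to the critical cohomology and critical $K$-theory of a smooth variety $X$ with a function $\sw$, invariant under tori $\sA\subseteq\sT$. They are always unique, and they always exist if $\sA$ has rank one. In higher rank, which is what the Yang--Baxter equation requires, they may fail to exist.

The main theorem of that paper \cite[Thm.~1.1]{COZZ} gives existence for symmetric quiver varieties with self-dual $\sA$-actions. For cyclic stability and framings with $\bd_\In\geqslant\bd_\Out$, existence is proved under further restrictions on the torus or the chamber \cite[Props.~9.23, 9.24]{COZZ}. The authors expect this inequality to mark the limit of the theory \cite[\S 1.9]{COZZ}. In \cite[\S 1.1]{COZZ1} they ask about other shifts and other stability conditions. We settle the existence part of these questions.

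\subsection{Quiver varieties}\label{intro quiver}

A \emph{framed quiver with $\sA$-action} is a finite set $Q_0$ with finite-dimensional $\sA$-modules $Q_{ij}$, $D_{\In,i}$, $D_{\Out,i}$ for $i,j\in Q_0$. No symmetry is assumed. A framed representation on spaces $V=(V_i)$ consists of arrows $V_i\to V_j\otimes Q_{ij}$ and maps $A\colon D_\In\to V$, $B\colon V\to D_\Out$.

A \emph{stability condition} is a linear function $\theta$ of the dimension vector that does not vanish on $\bN^{Q_0}\setminus 0$. We allow values in any ordered field; in a given dimension, $\theta$ can be replaced by a rational function with the same signs. A framed representation is stable if $\theta(S)<0$ for every nonzero subrepresentation $S\subseteq\ker B$, and $\theta(V/S)>0$ for every proper subrepresentation $S\supseteq\im A$. The case where all $\theta_i<0$ is \emph{cyclic} stability. The stable representations of dimension $\bv$ form a smooth variety $X=\cM_\theta(\bv,D)$, projective over an affine variety. We let $\sT\supseteq\sA$ be any torus acting on $Q_{ij}$, $D_{\In,i}$ and $D_{\Out,i}$.

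Let $M=(M_i)$ be a collection of finite-dimensional $\sA$-modules. The space $\bigoplus\Hom_\sA(M_i,M_j\otimes Q_{ij})$ of equivariant unframed representations has open subsets
\begin{align*}
R^-(M)&=\{\text{every nonzero subrepresentation has }\theta<0\},\\
R^+(M)&=\{\text{every nonzero quotient representation has }\theta>0\}.
\end{align*}
Let $\Sigma^\pm$ be the set of $M$ with $R^\pm(M)\neq\varnothing$. The \emph{shift} of the framing is the additive function
\[
\mu(M)=\sum_i\Big(\dim\Hom_\sA(M_i,D_{\Out,i})-\dim\Hom_\sA(D_{\In,i},M_i)\Big).
\]
We call the framing \emph{$\theta$-antidominant} if $\mu\leqslant0$ on $\Sigma^-$ and $\mu\geqslant0$ on $\Sigma^+$. We call the arrows \emph{self-dual} if $Q_{ij}\cong Q_{ji}^\vee$ as $\sA$-modules for all $i,j$.

Quantum group operators are matrix elements of $R$-matrices with auxiliary spaces, so one needs envelopes after adding auxiliary framings. An \emph{enlargement} replaces $\sA$ by a torus $\sA\times\sA'$, with $\sA'$ acting trivially on the old spaces, and adds the same $(\sA\times\sA')$-module $D'_i$ to both $D_{\In,i}$ and $D_{\Out,i}$. The trivial enlargement is allowed.

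\subsection{Existence for all potentials}

\begin{Theorem}\label{thm all}
(Propositions \ref{prop exist}, \ref{prop necessary})
For any framed quiver with $\sA$-action and any stability condition $\theta$, the following are equivalent.
\begin{enumerate}[(a)]
\item The arrows are self-dual and the framing is $\theta$-antidominant.
\item For every enlargement, every $\bv$, $\sT$, chamber and generic slope, and every $\sT$-invariant function $\sw$, stable envelopes exist and are unique in critical cohomology and in critical $K$-theory.
\item In one of the two theories, stable envelopes for $\sw=0$ exist for every enlargement and every $\bv$, $\sT$ and chamber (in $K$-theory, for some generic slope).
\end{enumerate}
\end{Theorem}

The implication (a)$\Rightarrow$(b) for $\mu=0$ is \cite[Thm.~1.1]{COZZ}. For cyclic stability, antidominance says that each $D_{\Out,i}$ embeds in $D_{\In,i}$ as an $\sA$-module. Then (a) is the hypothesis under which \cite[Thm.~1.3]{COZZ} treats Hall envelopes. So stable envelopes exist in that whole range, and the range is exact. For other $\theta$, shifts of any sign occur. For instance, if $\sA$ acts trivially on the arrows and the shift lies in a single $\sA$-weight, the framing is antidominant for $\theta=\bd_\Out-\bd_\In+\epsilon\theta'$, with $\epsilon$ infinitesimal.

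\subsection{Existence for one potential}

A particular potential can admit more shifts. Let $\sW$ be an $\sA$-invariant linear combination of cycles in the unframed quiver. We make the usual assumption that $\tr\sW$ vanishes on its critical locus, which holds if $\sW$ is quasi-homogeneous. Using non-equivariant critical cohomology, put
\[
\Sigma^\pm_\sW=\{M: H(R^\pm(M),\tr\sW)\neq0\}\subseteq\Sigma^\pm .
\]

\begin{Theorem}\label{thm one}
(Propositions \ref{prop exist}, \ref{prop necessary})
Assume that the arrows are self-dual. Let $\sw=\tr(\sW+\sW^{\mathrm{fr}})$, where $\sW^{\mathrm{fr}}$ is any invariant linear combination of cycles through the framing. Cohomological stable envelopes for $\sw$ exist for every enlargement, every $\bv$, every chamber and every $\sT$ preserving $\sw$ if and only if
\[
\mu\leqslant0\ \text{ on }\Sigma^-_\sW,\qquad \mu\geqslant0\ \text{ on }\Sigma^+_\sW .
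\]
\end{Theorem}

Equivalently, $\theta(M)\mu(M)\geqslant0$ for every $M$ with nonzero BPS cohomology; see Remark \ref{rmk bps}.

\subsection{Framing tori}\label{intro framing}

For framing tori and cyclic stability we can treat a single chamber, without enlargements. Let $\sA=(\bC^*)^n$ act trivially on the arrows, and with weight $a_k$ on the $k$th summand of $D=D^{(1)}\oplus\dots\oplus D^{(n)}$. We say that $D^{(k)}$ \emph{reaches} a node $i$ if there is a path from $D^{(k)}_\In$ to $i$. Put
\[
\kappa^{(j)}_i(\bu)=\dim D^{(j)}_{\In,i}-\dim D^{(j)}_{\Out,i}+\sum_{i'}(\dim Q_{i'i}-\dim Q_{ii'})\,\bu_{i'} .
\]

\begin{Theorem}\label{thm framing}
(\S\ref{sec framing})
Take any quiver, cyclic stability, and the chamber containing $a_1>\dots>a_n$. In either theory, stable envelopes exist for all $\bv$, $\sT$ and $\sw$ if and only if
\begin{equation}\label{eq kappa}
\kappa^{(j)}_i(\bu)\geqslant0
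\end{equation}
whenever $\cM_\theta(\bu,D^{(j)})\neq\varnothing$ and there are $k<j<l$ such that both $D^{(k)}$ and $D^{(l)}$ reach $i$.
\end{Theorem}

Thus, for a symmetric quiver in which every $D^{(k)}$ reaches every node, the middle shifts must be antidominant, while the first and last are arbitrary. The same pattern governs coassociativity for shifted Yangians \cite[Prop.~4.14]{FKPRW}.

\subsection{A general criterion}

These theorems rest on a result that does not involve quivers. For a primitive character $\alpha$ of $\sA$, the torus acts on $X^{\ker\alpha}$ with rank one, so $X^{\ker\alpha}$ has a stable envelope. Call a pair $(F,F')$ of distinct fixed components an \emph{$\alpha$-link} if the matrix element of this envelope from $F$ to $F'$ is nonzero. Let $c_F$ be the number of repelling weights at $F$ not proportional to $\alpha$, and let $\Delta_F^\perp$ be the centered zonotope that they span modulo $\alpha$.

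\begin{Theorem}
(Theorems \ref{thm criterion}, \ref{thm triangle})
Let $X$ be smooth, quasi-projective and proper over an affine variety, with any $\sw$, $\sA\subseteq\sT$ and chamber.
\begin{enumerate}
\item The cohomological stable envelope exists if and only if $c_F\leqslant c_{F'}$ for every link.
\item The $K$-theoretic stable envelope for a generic slope exists if and only if $\Delta_F^\perp\subseteq\Delta_{F'}^\perp$ for every link. In particular, existence does not depend on the slope.
\item The triangle lemma holds for cohomological stable envelopes whenever they exist.
\end{enumerate}
\end{Theorem}

Links depend on $\sT$ and $\sw$, and this dependence cannot be removed: the $\sA$-variety $X$ alone does not determine whether envelopes exist (Example \ref{ex torus}). Existence in either theory does not imply existence in the other (Example \ref{ex independent}).

For quiver varieties, we bound the set of links by writing rank one envelopes in terms of Hall products. We then produce enough links by moving a representation from one auxiliary framing to another.

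\subsection*{Related works and limitations}

The construction of stable envelopes by interpolation, one attracting set at a time, is due to Okounkov \cite{Oko}, who treats noncritical elliptic cohomology and $K$-theory in the presence of an attractive line bundle. Extending it to critical theories is left open in \cite[\S 1.2]{COZZ}. A second proof of the cohomological symmetric case is in \cite{COZZ3}. The cohomological triangle lemma was proved for symmetric GIT quotients and certain related varieties in \cite[Thms.~4.16, 8.9]{COZZ}.

Reduction to subtori of corank one goes back to Chang and Skjelbred \cite{CS}. For compact GKM spaces with $\sw=0$ and $\sT=\sA$, part (1) above is the theorem of Goldin and Tolman on canonical classes \cite[Thm.~1.6, \S 4]{GT}, and Lemma \ref{lem sharp} adapts the argument behind their path formula. Zonotopes are used as windows in \cite{HS}. The sets $R^\pm$ come from the torsion pairs of \cite{BKT}, and the charts in \S\ref{sec framing} are those of \cite{Rei}.

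We construct stable envelopes as maps, as in \cite[Thm.~1.1]{COZZ}. We do not construct correspondences inducing them, and we do not compare them with Hall envelopes. We have no $K$-theoretic version of Theorem \ref{thm one} more explicit than part (2) above.

\section{Critical cohomology and \texorpdfstring{$K$}{K}-theory}

In this section, we fix notation and state the facts from \cite{COZZ} that we use.

\subsection{Stable envelopes}

\begin{Setting}\label{setting}
Let $X$ be a smooth quasi-projective complex variety, proper over an affine variety. Let $\sA\subseteq\sT$ be tori acting on $X$, let $\sw$ be a $\sT$-invariant function, and let $\fC$ be a chamber. We fix a splitting $\sT\cong\sA\times\sT/\sA$ and write $\Lambda$ for the character lattice of $\sA$.
\end{Setting}

We write $\bh(-)$ for either $H^\sT(-,\sw)$ or $K^\sT(-,\sw)$. A class is \emph{supported} on a closed set if it vanishes on the complement. The letters $F,G$ denote components of $X^\sA$. They are ordered by the transitive closure of the relation $F\preceq G$ if $G$ meets $\overline{\Attr(F)}$. The set $\Attr^f(F)=\bigcup_{G\succeq F}\Attr(G)$ is closed, and an equivariant ample line bundle has different $\sA$-weights on $F$ and $G$ if $F\prec G$ \cite[Rmks.~3.3, 3.9]{COZZ}.

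Let $\overline\bh(F)$ be the $\sT/\sA$-equivariant theory of $F$. An element $f\in\bh(F)$ is a polynomial on $\Lie\sA$, resp.\ a Laurent polynomial on $\sA$, with coefficients in $\overline\bh(F)$. We write $\deg f$ for its degree, resp.\ its Newton polytope. The degree of $0$ is $-\infty$, resp.\ $\varnothing$.

Let $N_F^-$ be the repelling part of the normal bundle, $n_F$ its rank, and $e_F$ its Euler class. In cohomology, the top form of $e_F$ is the product of the weights of $N_F^-$. In $K$-theory, the coefficients of $e_F$ at the vertices of $\deg e_F$ are line bundles up to sign. So multiplication by $e_F$ is injective and adds degrees. The same holds for any bundle without invariants on a variety with trivial torus action.

\begin{Definition}[{\cite[Defs.~3.4, 3.10]{COZZ}}]\label{def stab}
A \emph{stable envelope} is an $\bh(\mathrm{pt})$-linear map $\Stab\colon\bh(X^\sA)\to\bh(X)$ such that, for $\gamma\in\overline\bh(F)$:
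\begin{enumerate}[(i)]
\item $\Stab(\gamma)$ is supported on $\Attr^f(F)$;
\item $\Stab(\gamma)|_F=e_F\gamma$;
\item for $G\neq F$, we have $\deg\Stab(\gamma)|_G<n_G$ in cohomology, and in $K$-theory
\[
\deg\Stab(\gamma)|_G\subsetneq P_G:=\deg e_G+\mathrm{shift}_G-\mathrm{shift}_F .
\]
\end{enumerate}
Here $\mathrm{shift}_G$ is the $\sA$-weight of $(\det N_G^-)^{1/2}\otimes\mathsf s|_G$, for a \emph{slope} $\mathsf s\in\mathrm{Pic}_\sA(X)\otimes\bR$. Slopes are always assumed \emph{generic}: $\mathrm{shift}_G-\mathrm{shift}_F\notin\Lambda$ for $F\prec G$.
\end{Definition}

By genericity, the inclusion in (iii) is automatically strict. Summing over the weights $w$ of $N_G^-$, we have
\begin{equation}\label{eq P}
P_G=\Delta_G+\mathrm{weight}(\mathsf s|_G)-\mathrm{shift}_F,\qquad \Delta_G=\sum_w\,[-w/2,w/2].
\end{equation}
A class satisfying (i)--(iii) is unique \cite[Props.~3.6, 3.16]{COZZ}. So it suffices to construct one for each $\gamma$, and linearity follows. Stable envelopes exist if $\sA\cong\bC^*$ \cite[Thm.~3.32]{COZZ}.

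\subsection{Excisions}

Both theories have functorial pullbacks along maps of smooth varieties. These commute with characteristic classes and are $\bA^1$-homotopy invariant. If $U\subseteq X$ is an invariant open set containing $\Attr(F)$ as a closed subset, there is an exact sequence
\begin{equation}\label{eq exact}
\bh(F)\xrightarrow{\ \iota\ }\bh(U)\longrightarrow\bh(U\setminus\Attr(F))\longrightarrow0,\qquad \iota(b)|_F=e_Fb .
\end{equation}
Here $\iota$ pulls back to $\Attr(F)$ and pushes forward to $U$; see \cite[Props.~2.4, 2.9, Apps.~A, B]{COZZ}. In cohomology, surjectivity follows from the long exact sequence, since $\iota$ is injective.

\begin{Lemma}\label{lem excision}
Let $I$ be an upward closed set of components, let $Z_I=\bigcup_{G\in I}\Attr(G)$, and let $F$ be minimal in $I$.
\begin{enumerate}[(a)]
\item If $\beta$ is supported on $Z_I$, then $\beta|_F$ is divisible by $e_F$. If moreover $\beta|_F=0$, then $\beta$ is supported on $Z_{I\setminus\{F\}}$.
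\item For each $b\in\bh(F)$, some class supported on $\Attr^f(F)$ restricts to $e_Fb$ on $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), apply \eqref{eq exact} to $U=X\setminus Z_{I\setminus\{F\}}$. For (b), take $I=\{G\succeq F\}$ and extend $\iota(b)$ from $U$ to $X$, one attracting set at a time, by the surjectivity in \eqref{eq exact}.
\end{proof}

\section{An existence criterion}

In this section, we work in Setting \ref{setting}. We reduce the existence of stable envelopes to a property of rank one envelopes (Theorem \ref{thm criterion}) and deduce the triangle lemma (Theorem \ref{thm triangle}).

\subsection{Links}

A \emph{root direction} is a primitive $\alpha\in\Lambda$, positive on $\fC$ and proportional to a weight of the normal bundle of $X^\sA$. Put $\sA_\alpha=\ker\alpha$ and $X_\alpha=X^{\sA_\alpha}$. Let $\pi_\alpha$ be the projection $\Lambda_\bR\to\Lambda_\bR/\bR\alpha$. We split $N_F^-=N_F^\alpha\oplus N_F^\perp$, where $N_F^\alpha$ has the weights proportional to $\alpha$, and put
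\[
m_F=\rk N_F^\alpha,\qquad c_F=\rk N_F^\perp,\qquad \Delta_F^\perp=\pi_\alpha\Delta_F .
\]
If $e_F^\alpha$ is the Euler class of $N_F^\alpha$, then $e_F=\prod_\alpha e_F^\alpha$.

Let $\Stab^\alpha$ be the stable envelope of $X_\alpha$ for the tori $\sA/\sA_\alpha\subseteq\sT/\sA_\alpha$, extended linearly to the $\sT$-equivariant theory. In $K$-theory we choose any generic slope for it. Its matrix elements are the maps
\[
S_{G,F}\colon\bh(F)\to\bh(G),\qquad \gamma\mapsto\Stab^\alpha(\gamma)|_G .
\]
Both $S_{G,F}$ and $e_G^\alpha$ involve only the variable $\alpha$. In $K$-theory, they therefore preserve the grading by $\Lambda/\bZ\alpha$.

\begin{Definition}
We write $F\link G$, and call this a \emph{link}, if $F\neq G$ and $S_{G,F}\neq0$. The link is \emph{good} if $c_F\leqslant c_G$ in cohomology, resp.\ $\Delta_F^\perp\subseteq\Delta_G^\perp$ in $K$-theory. Otherwise it is \emph{bad}.
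\end{Definition}

If $F\link G$, then $F\prec G$ inside one component of $X_\alpha$. Hence $\mathsf s$ has the same weight modulo $\alpha$ on $F$ and $G$. By \eqref{eq P}, goodness in $K$-theory can thus be tested with the polytopes $\pi_\alpha P_G$.

A \emph{test function} $\phi$ on $\Lambda/\bZ\alpha$ is the indicator function of the nonzero elements in cohomology. In $K$-theory it is $|\tau|$ for any real linear function $\tau$. Let $\phi(F)$ be the sum of $\phi(w)$ over the weights of $N_F^-$. Comparing support functions of polytopes, we see that
\begin{equation}\label{eq test}
F\link G\text{ is good}\quad\Longleftrightarrow\quad\phi(F)\leqslant\phi(G)\text{ for all test functions }\phi .
\end{equation}

\begin{Theorem}\label{thm criterion}
In either theory, the stable envelope exists if and only if all links are good.
\end{Theorem}

If the normal weights at every $F$ are symmetric under $w\mapsto-w$, then $2\phi(F)$ is the sum of $\phi$ over the normal weights of $X_\alpha$. This is locally constant on $X_\alpha$, so all links are good. In particular, we recover the existence theorem of \cite{COZZ} for symmetric GIT quotients.

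\subsection{Three lemmas}

Let $\eta\in\bh(X_\alpha)$ be supported on $X_\alpha\cap\Attr^f(F)$. Repeated use of Lemma \ref{lem excision}(a) on $X_\alpha$ gives an expansion $\eta=\sum_{G\succeq F}\Stab^\alpha(b_G)$ with $b_G\in\bh(G)$. We put $b_G=0$ for the other $G$. For every component $F'$,
\begin{equation}\label{eq expand}
\eta|_{F'}=e_{F'}^\alpha\,b_{F'}+\sum_{G\link F'}S_{F',G}\,b_G .
\end{equation}

Fix $F$, and hence the polytopes $P_G$. Call $f\in\bh(G)$ \emph{small} if $\deg f<n_G$, resp.\ $\deg f\subseteq P_G$. Call it \emph{$\alpha$-small} if $\deg f<n_G$, resp.\ $\pi_\alpha\deg f\subseteq\pi_\alpha P_G$.

\begin{Lemma}\label{lem bound}
Let $\beta\in\bh(X)$ satisfy (i) and (ii) for $\gamma\in\overline\bh(F)$, and let $F'\succ F$. Assume that $\beta|_G$ is small for $F\prec G\prec F'$, and that all $\alpha$-links ending at components $G\prec F'$ are good. Then the coefficients of $\eta=\beta|_{X_\alpha}$ satisfy
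\begin{equation}\label{eq bound}
\deg b_G\leqslant c_G,\qquad\text{resp.}\qquad\pi_\alpha\deg b_G\subseteq\pi_\alpha P_G,
\end{equation}
for all $G\prec F'$. Moreover, $S_{F',G}b_G$ is $\alpha$-small for every good link $G\link F'$.
\end{Lemma}

\begin{proof}
If \eqref{eq bound} holds for $G$ and $G\link G'$ is good, then $S_{G',G}b_G$ is $\alpha$-small. Indeed, its degree is less than $m_{G'}+c_G\leqslant n_{G'}$ in cohomology, and $S_{G',G}$ preserves the grading in $K$-theory.

We prove \eqref{eq bound} by induction on $G$. It holds for $b_F=e(N_F^\perp)\gamma$. For $F\prec G\prec F'$, equation \eqref{eq expand} at $G$ and the preceding paragraph show that $e_G^\alpha b_G$ is $\alpha$-small. This gives \eqref{eq bound}.
\end{proof}

\begin{Lemma}\label{lem interpolation}
Suppose that, for every root direction $\alpha$, the class $f\in\bh(G)$ is congruent modulo $e_G^\alpha$ to an $\alpha$-small class. Then $f$ is congruent modulo $e_G$ to a small class.
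\end{Lemma}

\begin{proof}
We drop the index $G$. In cohomology, suppose that $\deg f\geqslant n$. By hypothesis, the top form of $f$ is divisible by $\alpha^{\rk N^\alpha}$ for every $\alpha$. These polynomials are pairwise coprime, and $\bh(G)$ is free over the polynomial ring of $\Lie\sA$. So the top form of $f$ is divisible by that of $e$. Subtracting a multiple of $e$ lowers $\deg f$ and preserves the hypothesis. Repeating this proves the claim.

In $K$-theory, $\deg e^\alpha$ is a segment $I_\alpha=[0,l_\alpha\alpha]$, and the two extreme coefficients of $e^\alpha$ are invertible. We prove the statement for any product $\prod_{\alpha\in J}e^\alpha$ and any real translate $P$ of $\sum_{\alpha\in J}I_\alpha$, by induction on $|J|$. For $J=\varnothing$, every class is congruent to $0$. Otherwise choose $\alpha\in J$ and write $P=P'+I_\alpha$.

A line parallel to $\alpha$ that meets $P$ does so in a segment at least as long as $I_\alpha$. If the line meets $\Lambda$, this segment contains $l_\alpha$ consecutive lattice points. Division with remainder on each such line, applied to an $\alpha$-small representative of $f$, gives
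\[
f=g+e^\alpha f',\qquad\deg g\subseteq P .
\]
Let $\alpha'\in J\setminus\{\alpha\}$ and $\pi=\pi_{\alpha'}$. The group $\bh(G)/e^{\alpha'}\bh(G)$ is graded by $\Lambda/\bZ\alpha'$. Let $C$ be the convex hull of the degrees that occur in the image of $f'$. The extreme coefficients of $e^\alpha$ act invertibly on this group, and $\pi(\alpha)\neq0$. Taking extreme terms for a generic linear function, we find that the corresponding convex hull for $e^\alpha f'$ is $C+\pi I_\alpha$.

Since $e^\alpha f'=f-g$, the hypothesis gives $C+\pi I_\alpha\subseteq\pi P'+\pi I_\alpha$. Hence $C\subseteq\pi P'$. By induction, $f'$ is congruent modulo $\prod_{\alpha'\in J\setminus\{\alpha\}}e^{\alpha'}$ to some $g'$ with $\deg g'\subseteq P'$. The class $g+e^\alpha g'$ is the required one.
\end{proof}

\begin{Lemma}\label{lem sharp}
In cohomology, let $F\link F'$, and assume that there is no chain of two or more $\alpha$-links from $F$ to $F'$. Then $\deg S_{F',F}\gamma=m_{F'}-1$ for some $\gamma\in\overline\bh(F)$.
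\end{Lemma}

\begin{proof}
Choose $\gamma\in\overline\bh(F)$ with $d=\deg S_{F',F}\gamma$ maximal, so that $0\leqslant d<m_{F'}$. Let $L$ be a $\sT$-equivariant ample line bundle. Write $c_1(L)|_G=\lambda_G+\ell_G$, where $\lambda_G\in\Lambda$ and $\ell_G$ acts on $\overline\bh(G)$. Consider
\[
\eta=(c_1(L)-\lambda_F)\Stab^\alpha(\gamma)-\Stab^\alpha(\ell_F\gamma).
\]
We have $\eta|_G=0$ unless $F\link G$. By \eqref{eq expand} and induction, $b_G=0$ unless there is a chain of one or more links from $F$ to $G$. By assumption, the sum in \eqref{eq expand} at $F'$ is then zero, so $e_{F'}^\alpha$ divides
\[
\eta|_{F'}=(\lambda_{F'}-\lambda_F+\ell_{F'})S_{F',F}\gamma-S_{F',F}(\ell_F\gamma).
\]
This class has degree $d+1$, because $\lambda_{F'}\neq\lambda_F$. Hence $d+1\geqslant m_{F'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm criterion}}

\subsubsection{Sufficiency}

Assume that all links are good, and fix $\gamma\in\overline\bh(F)$. Lemma \ref{lem excision}(b) gives a class $\beta$ satisfying (i) and (ii). We go through the components $F'\succ F$ in an order refining $\preceq$.

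Suppose that $\beta$ is small at all earlier components other than $F$. By \eqref{eq expand} and Lemma \ref{lem bound}, $\beta|_{F'}$ is congruent modulo $e_{F'}^\alpha$ to an $\alpha$-small class, for every $\alpha$. By Lemma \ref{lem interpolation}, $\beta|_{F'}-e_{F'}b$ is small for some $b$. Subtract from $\beta$ a class supported on $\Attr^f(F')$ that restricts to $e_{F'}b$. This preserves (i) and does not affect the earlier components. At the end, $\beta$ satisfies (iii).

\subsubsection{Necessity in cohomology}

Assume that $\Stab$ exists and that there is a bad $\alpha$-link. Let $F'$ be minimal among the ends of bad $\alpha$-links. Let $F$ be maximal among the sources of bad $\alpha$-links to $F'$.

If there were a chain of two or more links from $F$ to $F'$, all but its last link $G\link F'$ would be good. Then $c_G\geqslant c_F>c_{F'}$, against the choice of $F$. So Lemma \ref{lem sharp} applies and gives a class $\gamma$.

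Apply Lemma \ref{lem bound} to $\beta=\Stab(\gamma)$. Every link $G\link F'$ with $G\succ F$ is good, and $\beta|_{F'}$ is small. So \eqref{eq expand} gives
\[
\deg\Big(e_{F'}^\alpha b_{F'}+S_{F',F}\big(e(N_F^\perp)\gamma\big)\Big)<n_{F'} .
\]
The second summand has degree $m_{F'}-1+c_F\geqslant n_{F'}$. Its top form is a nonzero element of $\overline\bh(F')$ multiplied by $\alpha^{m_{F'}-1}\prod w$, where $w$ runs over the weights of $N_F^\perp$. This is not divisible by $\alpha^{m_{F'}}$, so the first summand cannot cancel it. This is a contradiction.

\subsubsection{Necessity in $K$-theory}

Again let $F'$ be minimal among the ends of bad $\alpha$-links. By \eqref{eq test}, there is $\phi=|\tau|$ with $\phi(F)>\phi(F')$ for some $F\link F'$. After a perturbation, $\tau$ vanishes on no normal weight that is not proportional to $\alpha$. For this $\tau$, take $F$ maximal among such sources.

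Let $\nu$ be the vertex of $\pi_\alpha P_F$ at which $\tau$ is largest. By \eqref{eq P} and the choice of $F$, it lies neither in $\pi_\alpha P_{F'}$ nor in $\pi_\alpha P_G$ for any link $G\link F'$ with $G\succ F$.

Take any $\gamma\in\overline\bh(F)$ and apply Lemma \ref{lem bound} to $\beta=\Stab(\gamma)$. The component of degree $\nu$ of $b_F=e(N_F^\perp)\gamma$ is $\pm z^\chi\mathcal L\gamma$. Here $z^\chi$ is a character of $\sA$, and $\mathcal L$ is a $\sT/\sA$-equivariant line bundle independent of $\gamma$. The component of degree $\nu$ of \eqref{eq expand} now shows that $e_{F'}^\alpha$ divides $S_{F',F}(\mathcal L\gamma)$. By axiom (iii) for $\Stab^\alpha$, this forces $S_{F',F}(\mathcal L\gamma)=0$. Since $\gamma$ is arbitrary, $S_{F',F}=0$, a contradiction. \qed

\subsection{Detecting links}

\begin{Lemma}\label{lem detect}
Let $\sT'\subseteq\sT$ be a subtorus and $Z$ a smooth variety with trivial $\sT'$-action. Let $j_t\colon Z\to X_\alpha^{\sT'}$, $t\in\bA^1$, be an algebraic family of maps with $\sw\circ j_t$ independent of $t$. Assume that $j_0(Z)\subseteq F$ and $j_1(Z)\subseteq F'\neq F$. If $j_0^*N_F^\alpha$ has no $\sT'$-invariants, and the pullback $j_0^*$ from $\bh(F)$ to the $\sT'$-equivariant theory of $Z$ is nonzero, then $F\link F'$.
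\end{Lemma}

\begin{proof}
Choose $\gamma$ with $j_0^*\gamma\neq0$. By homotopy invariance,
\[
j_1^*S_{F',F}\gamma=j_1^*\Stab^\alpha(\gamma)=j_0^*\Stab^\alpha(\gamma)=e(j_0^*N_F^\alpha)\,j_0^*\gamma\neq0.\qedhere
\]
\end{proof}

For $\sw=0$ and $Z\neq\varnothing$, the last hypothesis always holds, with $\gamma=1$.

\subsection{Triangle lemma}

Let $\fC'$ be a face of $\fC$, and let $\sA'\subseteq\sA$ be the subtorus that it spans.

\begin{Theorem}\label{thm triangle}
Suppose that $\Stab_\fC$ exists in critical cohomology. Then $\Stab_{\fC/\fC'}$ exists on $X^{\sA'}$. If $\Stab_{\fC'}$ also exists, then $\Stab_\fC=\Stab_{\fC'}\circ\Stab_{\fC/\fC'}$.
\end{Theorem}

\begin{proof}
For a component $Y$ of $X^{\sA'}$, let $r_Y$ be the rank of its $\fC'$-repelling normal bundle. The links of $Y$ are links of $X$. The numbers $c_G$ for $X$ and for $Y$ differ by the constant $r_Y$. So Theorem \ref{thm criterion} gives the first claim.

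Suppose that $\eta\in\bh(Y)$ is supported on $\Attr(Y^\sA)$ and that $\deg\eta|_G<n_G$ for all $G\subseteq Y$. Expand $\eta=\sum\Stab_{\fC/\fC'}(b_G)$. The repelling rank of $G$ in $Y$ is $n_G-r_Y$, so induction on $G$ gives $\deg b_G<r_Y$. As $\Stab_{\fC/\fC'}$ is defined in the $\sT/\sA'$-equivariant theory, it follows that $\deg_{\sA'}\eta<r_Y$.

Now take $\gamma\in\overline\bh(F)$, and put $\beta=\Stab_\fC(\gamma)$ and $\beta'=\Stab_{\fC'}\Stab_{\fC/\fC'}(\gamma)$. If $F\subseteq Y$, the preceding paragraph applies to $(\beta-\beta')|_Y$. If $F\not\subseteq Y$, it applies to $\beta|_Y$, while $\deg_{\sA'}\beta'|_Y<r_Y$ by (iii). Thus $\deg_{\sA'}(\beta-\beta')|_Y<r_Y$ for every $Y$.

Since $X$ is proper over an affine variety, the existence of limits can be tested on its affinization. Hence $\Attr_\fC(X^\sA)\subseteq\Attr_{\fC'}(X^{\sA'})$, and $\beta-\beta'$ is supported on the latter set. Lemma \ref{lem excision}(a) for $\sA'$ now gives $\beta=\beta'$.
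\end{proof}

\section{Stable envelopes on quiver varieties}

In this section, we prove Theorems \ref{thm all} and \ref{thm one}. We take $X=\cM_\theta(\bv,D)$ as in \S\ref{intro quiver}.

\subsection{Fixed loci}

We identify $\sA$-modules with their characters and write $z^\chi M$ for the twist of $M$ by $\chi\in\Lambda$. The sets $\Sigma^\pm$ and $\Sigma^\pm_\sW$ are invariant under twisting.

Each fixed component $F$ is the stable locus in the stack $\fM(V_F)$ of $\sA$-equivariant framed representations on a collection of $\sA$-modules $V=V_F$ \cite[\S 9.1]{COZZ}. The components of $X_\alpha$ have the same description, with $\sA_\alpha$ in place of $\sA$. The character of $TX|_F$ is
\begin{equation}\label{eq tangent}
\sum_{i,j}\Hom(V_i,V_j\otimes Q_{ij})-\sum_i\End(V_i)+\sum_i\Big(\Hom(D_{\In,i},V_i)+\Hom(V_i,D_{\Out,i})\Big).
\end{equation}

\subsection{Links and Hall products}

Let $\Gamma$ be the monoid of virtual modules generated by $\Sigma^-$ and $-\Sigma^+$. Define $\Gamma_\sW$ in the same way from $\Sigma_\sW^\pm$.

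\begin{Proposition}\label{prop links}
If $F\link F'$, then $V_F-V_{F'}\in(z^\alpha-1)\Gamma$. In cohomology, with $\sw$ as in Theorem \ref{thm one}, we even have $V_F-V_{F'}\in(z^\alpha-1)\Gamma_\sW$.
\end{Proposition}

\begin{proof}
Both conclusions are transitive relations on fixed components.

\textbf{Step 1.} For an $\sA$-module $E$, the subspaces $E^{\geqslant\chi}=\bigoplus_{k\geqslant0}E_{\chi+k\alpha}$, $\chi\in\Lambda$, filter its $\sA_\alpha$-weight spaces. Let $Y\supseteq F$ be a component of $X_\alpha$. Let $\widetilde Y$ parametrize the points $V$ of $Y$ together with a filtration $(V^{\geqslant\chi})$ of the same type as that of $V_F$, such that all arrows and framing maps are filtered. This variety is the stable part of the quotient of a vector bundle over a flag variety, so it is smooth. We have the Hall correspondence
\[
\fM(V_F)\xleftarrow{\ q\ }\widetilde Y\xrightarrow{\ p\ }Y .
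\]
The map $q$ takes the associated graded. The map $p$ is projective, has image $\overline{Y\cap\Attr(F)}$, and is an isomorphism over $Y\cap\Attr(F)$; see \cite[proof of Thm.~5.5, Rmk.~9.5]{COZZ}.

An $\sA$-fixed point of $\widetilde Y$ over a component $G$ is a point $V\in G$ with an $\sA$-invariant filtration. Put
\[
V^{(k)}=\bigoplus_\chi V_\chi\cap V^{\geqslant\chi+k\alpha},\qquad\gr^k=V^{(k)}/V^{(k+1)} .
\]
All structure maps are both graded and filtered. Hence the $V^{(k)}$ are equivariant subrepresentations, with $\im A\subseteq V^{(0)}$ and $V^{(1)}\subseteq\ker B$. By stability,
\begin{equation}\label{eq torsion}
V^{(k)}\text{ lies in }R^-\text{ for }k\geqslant1,\qquad V/V^{(k)}\text{ lies in }R^+\text{ for }k\leqslant0 .
\end{equation}
Also $V_G=\sum_k\gr^k$ and $V_F=\sum_kz^{k\alpha}\gr^k$. Summation by parts gives
\begin{equation}\label{eq difference}
V_F-V_G=(z^\alpha-1)\Big(\sum_{k\geqslant1}z^{(k-1)\alpha}\,V^{(k)}-\sum_{k\leqslant0}z^{(k-1)\alpha}\,V/V^{(k)}\Big)\in(z^\alpha-1)\Gamma .
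\end{equation}
If $G$ meets $\overline{Y\cap\Attr(F)}$, such a fixed point exists by Borel's theorem. These pairs $(F,G)$ generate the order on the fixed components of $X_\alpha$. This proves the first claim.

\textbf{Step 2.} We now work in $\sT/\sA_\alpha$-equivariant critical cohomology. By Kirwan surjectivity (\cite[\S 9.1]{COZZ}; see also \cite[Thm.~B]{DM}), any class $b$ on $F$ extends to a class $\tilde b$ on $\fM(V_F)$. The class $\beta=p_*q^*\tilde b$ has the properties in Lemma \ref{lem excision}(b) for $X_\alpha$. We claim that
\begin{equation}\label{eq claim}
\beta|_G\neq0\quad\Longrightarrow\quad V_F-V_G\in(z^\alpha-1)\Gamma_\sW .
\end{equation}
Equivariant localization, as in \cite[\S\S 4.8, 5.2]{COZZ}, gives an identity of Laurent series in $\alpha^{-1}$:
\[
\beta|_G=\sum_Z(p|_Z)_*\left(\frac{e(N_{G/Y})}{e(N_{Z/\widetilde Y})}\,(q^*\tilde b)|_Z\right).
\]
Here $Z$ runs over the components of $\widetilde Y^\sA$ above $G$. By Step 1, $Z$ is the stable part of the stack of flags $(V^{(k)})$ with given characters $\gr^k$. This stack defines the iterated Hall product from $\prod_k\fM(\gr^k)$ to $\fM(V_G)$, where only the factor $k=0$ is framed.

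The map $q|_Z$ factors through $\prod_k\fM(\gr^k)$, and the $K$-theory classes of both normal bundles are pulled back from this product. So each coefficient in the contribution of $Z$ is the restriction to $G$ of an iterated Hall product. By associativity, for any $k$ it is also the restriction to $G$ of the Hall product of a class on $\fM(V^{(k)})\times\fM(V/V^{(k)})$.

Let $k\geqslant1$. By \eqref{eq torsion}, this restriction depends only on the image of that class in the equivariant critical cohomology of $R^-(V^{(k)})\times R'$. Here $R'$ is the space of equivariant framed representations on $V/V^{(k)}$, and the function is $\tr\sW\boxplus\sw$. Suppose that $V^{(k)}\notin\Sigma^-_\sW$. Since $\tr\sW$ has no nonzero critical value, the Thom--Sebastiani theorem \cite{Mas} shows that the non-equivariant critical cohomology of this product is zero. Then the equivariant one is zero too, and $Z$ contributes nothing.

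The same argument applies if $V/V^{(k)}\notin\Sigma^+_\sW$ for some $k\leqslant0$. Together with \eqref{eq difference}, this proves \eqref{eq claim}.

\textbf{Step 3.} The class $\Stab^\alpha(\gamma)$ is obtained by starting with a class as in Step 2 and performing division with remainder by $e_G^\alpha$ at each later component $G$. At each step we may subtract a class as in Step 2 for $G$. No subtraction is needed unless the current class is nonzero on $G$. So \eqref{eq claim} and transitivity prove the second claim.
\end{proof}

\subsection{Existence}

\begin{Proposition}\label{prop exist}
In Theorem \ref{thm all}, (a) implies (b). The inequalities in Theorem \ref{thm one} are sufficient.
\end{Proposition}

\begin{proof}
The hypotheses pass to enlargements. Indeed, the contributions of $D'$ to $\mu$ cancel, so $\mu(M)=\mu(M^{\sA'})$. Moreover, $R^\pm(M)$ is the product of the varieties $R^\pm$ of the $\sA'$-weight spaces of $M$. So $M^{\sA'}\in\Sigma^\pm$ if $M\in\Sigma^\pm$, and likewise for $\Sigma^\pm_\sW$ by Thom--Sebastiani. We may therefore ignore enlargements.

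Fix a root direction $\alpha$, a test function $\phi$ and $\sigma\in\fC$. For $w\in\Lambda$, put $\sgn w=\sgn\langle w,\sigma\rangle$, and let $t_F(w)$ be the multiplicity of $w$ in $TX|_F$. Then
\[
2\phi(F)=\sum_w\phi(w)\,t_F(w)-\sum_w\sgn(w)\,\phi(w)\,t_F(w).
\]
The first sum depends only on the component of $X_\alpha$ containing $F$. The function $\sgn\cdot\,\phi$ is odd, and the first two terms of \eqref{eq tangent} are self-dual. So only the framing terms contribute to the second sum, which equals
\[
\sum_w\sgn(w)\,\phi(w)\,\mu(z^wV_F).
\]
Let $F\link F'$. By Proposition \ref{prop links} and the hypothesis, $V_F-V_{F'}=(z^\alpha-1)M$ for a virtual module $M$ with $\mu(z^wM)\leqslant0$ for all $w$. Since $\phi(w+\alpha)=\phi(w)$,
\[
2\phi(F')-2\phi(F)=\sum_w\phi(w)\big(\sgn(w-\alpha)-\sgn(w)\big)\,\mu(z^wM).
\]
As $\langle\alpha,\sigma\rangle>0$, every term is nonnegative. All links are thus good, and Theorem \ref{thm criterion} applies.
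\end{proof}

\subsection{Necessity}

For collections of $\sA$-modules $U$ and $M$, define the antisymmetric pairing
\[
\{U,M\}=\sum_{i,j}\Big(\dim\Hom_\sA(U_i,M_j\otimes Q_{ij})-\dim\Hom_\sA(M_i,U_j\otimes Q_{ij})\Big).
\]

\begin{Lemma}\label{lem probe}
Suppose that stable envelopes exist for all enlargements, $\bv$, $\sT$ and chambers. Then
\begin{equation}\label{eq probe}
\pm\big(\mu(M)-\{U,M\}\big)\geqslant0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item in either theory, if $\sw=0$, $M\in\Sigma^\pm$, and $U$ is arbitrary;
\item in cohomology, if $\sw$ is as in Theorem \ref{thm one}, $M\in\Sigma^\pm_\sW$, and $U=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $M\neq0$. Take $\sA'=(\bC^*)^2$, with characters $a_1,a_2$, and put
\[
D'=U\oplus z^{a_1}M\oplus z^{a_2}M,\qquad\bv=\dim U+\dim M,\qquad\alpha=a_1-a_2 .
\]
For $k=1,2$, let $F_k$ be the fixed component with $V_{F_k}=U+z^{a_k}M$. We exhibit points of it below. By \eqref{eq tangent}, the character of $TX|_{F_k}$ is $T_0+z^{a_k}E+z^{-a_k}E'$, where $T_0$ does not depend on $k$ and
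\[
E=\sum\Hom(U_i,M_j\otimes Q_{ij})+\sum\Hom(D_{\In,i},M_i),\quad
E'=\sum\Hom(M_i,U_j\otimes Q_{ij})+\sum\Hom(M_i,D_{\Out,i}).
\]
Choose a chamber containing a point at which $1>a_1>0>a_2>-1$, and at which $|\chi|>1$ for all nonzero weights $\chi$ of $E$ and $E'$. For such $\chi$, neither the sign of $\chi\pm a_k$ nor its class modulo $\alpha$ depends on $k$. Hence
\begin{equation}\label{eq jump}
\phi(F_2)-\phi(F_1)=\phi(a_1)\big(\dim E^\sA-\dim E'^{\,\sA}\big)=\phi(a_1)\big(\{U,M\}-\mu(M)\big).
\end{equation}

\emph{The lower sign.} Let $\sT=\sA\times\sA'\times\bC^*_\hbar$, where the last factor scales the summand $z^{a_1}M\oplus z^{a_2}M$ of the out-going framing. For $x\in R^-(M)$ and $t\in\bA^1$, define a framed representation $j_t(x)$ on $U\oplus M$ as follows. The arrows act by $0\oplus x$. The framing summand $U$ maps to and from $U$ by the identity. The in-coming map $z^{a_1}M\oplus z^{a_2}M\to M$ is $(1-t,t)$. All other framing maps vanish.

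This representation is stable, since $A$ is surjective and $\ker B=M$. It is fixed by $\ker\alpha$ and by $\bC^*_\hbar$. The maps $j_0$ and $j_1$ take values in $F_1$ and $F_2$. The bundle $j_0^*N_{F_1}^\alpha$ consists of out-going maps from $M$ to $z^{a_2}M$, so it has no $\bC^*_\hbar$-invariants. In case (1), Lemma \ref{lem detect} gives $F_1\link F_2$.

In case (2), we must also find a class on $F_1$ with nonzero pullback by $j_0$. Take a nonzero class $\gamma_0$ of lowest degree in $H(R^-(M),\tr\sW)$. Since $\Aut_\sA(M)$ is connected, the spectral sequence of equivariant cohomology shows that $\gamma_0$ lifts to the stack $[R^-(M)/\Aut_\sA(M)]$. By stability, the smooth closed subvariety $\{B=0\}\subseteq F_1$ maps to this stack. Pull the lift back to $\{B=0\}$ and push it forward to $F_1$. The pullback of the result by $j_0$ is $\pm\hbar^r\gamma_0\neq0$, where $r$ is the codimension of $\{B=0\}$. So again $F_1\link F_2$.

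By Theorem \ref{thm criterion} this link is good, and \eqref{eq jump} gives \eqref{eq probe}.

\emph{The upper sign.} Exchange the roles of the in-coming and out-going maps. Now $\bC^*_\hbar$ scales the in-coming summand $z^{a_1}M\oplus z^{a_2}M$, on which $A$ vanishes, and the out-going map on $M$ is $(t,1-t)$. For $x\in R^+(M)$ the representation is stable, since $B$ is injective and $\im A=U$. The map $j_0$ takes values in $F_2$, and $j_0^*N_{F_2}^\alpha$ consists of in-coming maps from $z^{a_1}M$. Using $\{A=0\}\subseteq F_2$ in case (2), we get $F_2\link F_1$. This reverses the inequality.
\end{proof}

\begin{Proposition}\label{prop necessary}
In Theorem \ref{thm all}, (c) implies (a). The inequalities in Theorem \ref{thm one} are necessary.
\end{Proposition}

\begin{proof}
The inequalities for $\mu$ are Lemma \ref{lem probe} with $U=0$. It remains to deduce self-duality from (c). Replacing $U$ in \eqref{eq probe} by a large multiple gives
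\begin{equation}\label{eq pairing}
\{U,M\}\geqslant0\ \text{ for }M\in\Sigma^-,\qquad\{U,M\}\leqslant0\ \text{ for }M\in\Sigma^+,
\end{equation}
for all $U$. If the arrows are not self-dual, there are one-dimensional $U'$ and $U''$ with $\{U',U''\}>0$. Each of them lies in $\Sigma^-$ or $\Sigma^+$, according to the sign of $\theta$. So \eqref{eq pairing} forces $\theta(U'')<0<\theta(U')$.

There is a nonzero equivariant arrow from $U'$ to $U''$. It makes $M=U'\oplus U''$ a representation whose only proper nonzero subrepresentation is $U''$. Hence $M\in\Sigma^-$ if $\theta(M)<0$, and $M\in\Sigma^+$ if $\theta(M)>0$. But $\{U',M\}>0>\{U'',M\}$, which contradicts \eqref{eq pairing} in both cases.
\end{proof}

Since (b) clearly implies (c), Theorems \ref{thm all} and \ref{thm one} are proved.

\begin{Remark}\label{rmk bps}
The following reformulation is not used in any proof. If the arrows are self-dual, equivariant representations are representations of a symmetric covering quiver with potential. By cohomological integrality and wall-crossing \cite[Thms.~A, B]{DM}, \cite[Lem.~4.7]{Toda}, the set $\Sigma^\pm_\sW$ consists of the sums of dimension vectors $M$ with nonzero BPS cohomology and $\pm\theta(M)>0$. So the condition of Theorem \ref{thm one} says that $\theta(M)\mu(M)\geqslant0$ whenever $M$ has nonzero BPS cohomology.

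For a tripled quiver with its cubic potential, and $\sA$ acting trivially on the arrows, these $M$ are the positive roots placed in a single weight \cite{Dav}. The condition is then that the shift in each $\sA$-weight lies in the closure of the chamber of $\theta$ for the root hyperplanes.
\end{Remark}

\section{Framing tori and examples}\label{sec framing}

In this section, we prove Theorem \ref{thm framing} and give two examples.

\subsection{Proof of Theorem \ref{thm framing}}

We use the notation of \S\ref{intro framing}. The fixed components are the products $F=\prod_k\cM_\theta(\bv^{(k)},D^{(k)})$. By \eqref{eq tangent}, for $k<l$ the repelling weight $a_l-a_k$ has multiplicity
\[
r_{kl}=\sum_{i,i'}\dim Q_{ii'}\,\bv^{(k)}_i\bv^{(l)}_{i'}-\bv^{(k)}\cdot\bv^{(l)}+\bd^{(k)}_\In\cdot\bv^{(l)}+\bv^{(k)}\cdot\bd^{(l)}_\Out .
\]
Let $\alpha=a_k-a_l$. Along a link $F\link F'$, the pair $(\bv^{(k)},\bv^{(l)})$ becomes $(\bv^{(k)}-\delta,\bv^{(l)}+\delta)$, and the other $\bv^{(j)}$ do not change. For cyclic stability $\Sigma^+=\{0\}$, so $\delta\geqslant0$ by Proposition \ref{prop links}. If $\delta_i>0$, then both $D^{(k)}$ and $D^{(l)}$ reach $i$, since $F$ and $F'$ are nonempty.

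The sums $r_{jk}+r_{jl}$ for $j<k$, and $r_{kj}+r_{lj}$ for $j>l$, are the same for $F$ and $F'$. For $k<j<l$, the sum $r_{kj}+r_{jl}$ changes by $\kappa^{(j)}(\bv^{(j)})\cdot\delta$. Hence
\begin{equation}\label{eq framing jump}
\phi(F')-\phi(F)=\sum_{k<j<l}\phi(a_j-a_k)\;\kappa^{(j)}(\bv^{(j)})\cdot\delta .
\end{equation}
So \eqref{eq kappa} makes all links good, which proves sufficiency.

For necessity, take $\sw=0$. Choose bases of the arrow and framing spaces, and regard their elements as arrows of a quiver with an extra node $\infty$. Let $\sT$ be the product of $\sA$ with the torus scaling each of these arrows. For a path $r$, write $[r]$ for the sum of the $\sT$-weights of its arrows.

\begin{Lemma}
Suppose that $D^{(k)}$ and $D^{(l)}$ reach $i$, with $k<l$. For any choice of nonempty factors $\cM_\theta(\bv^{(j)},D^{(j)})$, $j\neq k,l$, there is an $\alpha$-link, for a suitable $\bv$, whose $\delta$ is the unit vector at $i$.
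\end{Lemma}

\begin{proof}
Let $p$ and $q$ be shortest paths from $\infty$ to $i$ that start with an arrow of $D_\In^{(k)}$ and of $D_\In^{(l)}$, respectively. Consider the space whose basis consists of the nonempty proper initial subpaths of $p$ and of $q$, together with one vector $v$ at the node $i$. The arrows act by extending these subpaths, with $p$ evaluating to $(1-t)v$ and $q$ to $tv$. All other matrix entries are zero.

Add a $\sT$-fixed point of each remaining factor; one exists in the projective fiber over the origin of the affine quotient. We obtain a curve $j_t$ in $X_\alpha$ that is pointwise fixed by $\sT'=\ker([q]-[p])$. It joins components $F\ni j_0$ and $F'\ni j_1$ with the required $\delta$. The character $[q]-[p]$ restricts to $\alpha$ on $\sA$. So by Lemma \ref{lem detect}, it suffices to show that $[p]-[q]$ is not a weight of $N_F^\alpha$ at $j_0$.

Near $j_0$, the above subpaths together with $p$ form a basis. Coordinates on the factor of $X_\alpha$ framed by $D^{(k)}\oplus D^{(l)}$ are therefore of two kinds. The first are the entries of the out-going arrows. Their weights involve these arrows, so they differ from $[p]-[q]$. The second are the coefficients of basis paths $r'$ in the paths $rb$ that are not in the basis, where $r$ is a basis path or empty, and $b$ is an arrow following $r$. Such a direction has weight $[rb]-[r']$. It lies in $N_F^\alpha$ only if $r$ is an initial subpath of $p$ and $r'$ is one of $q$.

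Suppose that $[rb]-[r']=[p]-[q]$, that is, $[p]-[r]=[b]+([q]-[r'])$. Then $b$ occurs in $p$. Since $p$ visits no node twice, $b$ is the arrow of $p$ that follows $r$. So $rb$ is in the basis, a contradiction.
\end{proof}

Assume now that stable envelopes exist for all $\bv$. In either theory, there is a test function with $\phi(a_j-a_k)=1$ for all $k<j<l$. The lemma and \eqref{eq framing jump} then give
\begin{equation}\label{eq sum}
\sum_{k<j<l}\kappa_i^{(j)}(\bv^{(j)})\geqslant0
\end{equation}
for all $k<l$ in the set $J=\{j:D^{(j)}\text{ reaches }i\}$.

If $j\notin J$, the positive terms of $\kappa_i^{(j)}(\bv^{(j)})$ vanish, so $\kappa_i^{(j)}(\bv^{(j)})\leqslant0$. Applying \eqref{eq sum} to consecutive elements of $J$, we see that $\kappa_i^{(j)}(\bv^{(j)})=0$ for all $j$ between them. If $j\in J$ is neither the first nor the last element of $J$, apply \eqref{eq sum} to its two neighbours in $J$. This gives $\kappa_i^{(j)}(\bv^{(j)})\geqslant0$, and proves \eqref{eq kappa}. \qed

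\subsection{Examples}

\begin{Example}\label{ex torus}
Take one node, no arrows, $\bv=1$ and $n=3$, with $\dim D_\In^{(k)}=1$ and $\dim D_\Out^{(k)}=d_k$. Then $X$ is a vector bundle over $\bP^2$, with fixed components $F_k\cong\bA^{d_k}$. Let $d_2\geqslant2$. By \eqref{eq framing jump}, stable envelopes exist if and only if there is no link from $F_1$ to $F_3$. Write $A_k,B_k$ for the framing maps.

Let $\sw=0$. If $\sT$ contains the torus scaling all $B_k$, Lemma \ref{lem detect} gives a link, so there is no envelope; compare \cite[Prop.~9.26]{COZZ}. Now let $\sT=\sA$ and $d_3>0$. For $\alpha=a_1-a_3$, the closure of the attracting set of $F_1$ in $X_\alpha$ is cut out by $B_3=0$. Its class restricts on $F_3$ to the Euler class of an equivariantly trivial bundle, which is zero. So this class is $\Stab^\alpha(1)$, there is no link, and envelopes exist in both theories. The $\sA$-variety is the same in the two cases.

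Finally, let $\sT=\sA$ and $(d_1,d_3)=(1,0)$. For $\sw=0$ there is a link, since $N_{F_1}^\alpha=0$. For $\sw=B_1A_1$ we have $\bh(F_1)=0$, so envelopes exist.
\end{Example}

\begin{Example}\label{ex independent}
Let $\sT=\sA=(\bC^*)^2$, with characters $x,y$, let $\fC=\{x,y>0\}$, and let $\sw=0$. Let $\sA$ act on $\bP^2=\bP(\bC^3)$ with weights $0$, $2x$, $2x+2y$ on $\bC^3$, and fixed points $p_1,p_2,p_3$. Consider the total spaces of
\begin{enumerate}[(a)]
\item $\mathcal O(-2)$, with weights $-4x$, $0$, $4y$ at $p_1,p_2,p_3$;
\item $\mathcal O(-1)^{\oplus2}$, with weights $-x$, $x$, $x+2y$ on each summand.
\end{enumerate}
The directions $x$ and $y$ define walls of $\fC$. For them, $N_F^\perp$ is restricted from a bundle on $X_\alpha$, so all links are good. The only other link is $p_1\link p_3$, with $\alpha=x+y$; it exists by Lemma \ref{lem detect}.

The only weight of $N_{p_3}^\perp$ is $-2y$, which equals $2x$ modulo $\alpha$. The weights of $N_{p_1}^\perp$ are $-4x$ in (a), and $-x,-x$ in (b). By Theorem \ref{thm criterion}, stable envelopes exist only in cohomology in case (a), and only in $K$-theory in case (b).
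\end{Example}

\end{document}
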